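\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vol}{\operatorname{vol}}
\providecommand{\norm}[1]{\lVert#1\rVert}
\providecommand{\abs}[1]{\lvert#1\rvert}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\title{An elementary proof of the logarithmic bound\\ on the rate of quantum ergodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Schubert showed that if a Hamiltonian flow is ergodic with a polynomial rate, then the quantum variance in an energy window of width $O(\hbar)$ decays like a power of $\abs{\ln\hbar}$. We give a short proof of this theorem that needs neither Egorov's theorem nor a local Weyl law. We quantise functions on the energy shell so that a Hilbert--Schmidt bound holds with no remainder term. That bound follows from one integration by parts and Plancherel's theorem. The argument also gives Schubert's bound on transition amplitudes.
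\end{abstract}

\section{Introduction}

When the classical limit of a quantum system is ergodic, most of its eigenfunctions equidistribute as $\hbar\to0$. This is the quantum ergodicity theorem \cite{Shn74,Zel87,Col85}. For a semiclassical Hamiltonian, such as $-\hbar^2\Delta+V$, it holds already in the windows
\[
I(E,\hbar):=[E-\alpha\hbar,E+\alpha\hbar],\qquad \alpha>0,
\]
see \cite{HelMarRob87}. Zelditch \cite{Zel94} proved a logarithmic rate of convergence on manifolds of negative curvature, and Schubert \cite{Sch06} extended it to all Hamiltonians whose flow is ergodic with a rate. The purpose of this note is to prove Schubert's theorem by simpler means.

We work in the setting of \cite{Sch06}. Let $M$ be a manifold of dimension $d$. We treat wave functions as half-densities, so that charts preserve $L^2$ norms. The class $\Psi^m(M)$ consists of the operators given in charts by the Weyl quantisation
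\[
\Op[a]u(x)=\frac{1}{(2\pi\hbar)^d}\iint \ue^{\frac{\ui}{\hbar}\la x-y,\xi\ra}\,a\Big(\hbar,\frac{x+y}{2},\xi\Big)u(y)\,\ud y\,\ud\xi
\]
of symbols $a\sim a_0+\hbar a_1+\cdots$ of order $m$, and $\sigma(\Op[a])=a_0$ is the principal symbol.

Let $\cH\in\Psi^m(M)$, $m>0$, be selfadjoint with principal symbol $H_0$. Let $E$ be a regular value of $H_0$ such that $\Sigma:=H_0^{-1}(E)$ is compact. The usual conditions at infinity are understood, as they are in \cite{Sch06} (see the start of the proof of Proposition~1 there). That is, the spectrum near $E$ is discrete, and for some $\varphi\in C_c^\infty(\R)$ equal to $1$ near $E$ the functional calculus gives
\begin{equation}\label{eq:fc}
\varphi(\cH)\in\Psi^0(M),\qquad \sigma(\varphi(\cH))=\varphi\circ H_0\in C_c^\infty(T^*M).
\end{equation}
We write $\psi_n$, $E_n$ for orthonormal eigenfunctions and their eigenvalues, and $N$ for the number of $E_n$ in $I(E,\hbar)$. The Hamiltonian flow on $\Sigma$ is denoted by $\Phi^t$, and its generator by $X$. If the periodic points of $\Phi^t$ have Liouville measure zero, then Weyl's law \cite{PetRob85,Ivr98,DimSjo99} states that
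\begin{equation}\label{eq:weyl}
N=\frac{2\alpha\vol(\Sigma)}{(2\pi)^d\hbar^{d-1}}\,(1+o(1)).
\end{equation}

Let $\mu$ be the normalised Liouville measure on $\Sigma$. Put $\overline a:=\int a\,\ud\mu$, and for real $a$ put $C[a](t):=\int a\,(a\circ\Phi^t)\,\ud\mu-\overline a^2$. The flow is \emph{ergodic with rate} $\gamma>0$ if for all real $a\in C^\infty(\Sigma)$ and $f\in\cS(\R)$ there is a constant $C$ with
\begin{equation}\label{eq:rate}
\bigg|\frac1T\int f\Big(\frac tT\Big)\,C[a](t)\,\ud t\bigg|\le C(1+T)^{-\gamma},\qquad T>0 .
\end{equation}

\begin{thm}[Schubert]\label{thm:rate}
Let $\cH$ and $E$ be as above, and let $\Phi^t$ be ergodic with rate $\gamma>0$ on $\Sigma$. Then for every $\alpha>0$ and $A\in\Psi^0(M)$ there is a $C>0$ such that, for small $\hbar$,
\[
\frac1N\sum_{E_n\in I(E,\hbar)}\big|\la\psi_n,A\psi_n\ra-\overline{\sigma(A)}\big|^2\le C\abs{\ln\hbar}^{-\gamma}.
\]
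\end{thm}

This contains the statement in \cite{Sch06}, where the exponent is $\min(\gamma,1)$. The exponent $\gamma$ can also be extracted from the original argument, so only the proof is new.

The proof in \cite{Sch06} has two analytic inputs besides \eqref{eq:weyl}. One is a local Weyl law whose remainder is explicit in the observable. It requires a Hamilton--Jacobi parametrix for the propagator, trace norm estimates and stationary phase. The other is Egorov's theorem up to the Ehrenfest time \cite{BamGraPau99,BouRob02}. Later logarithmic variance bounds, such as \cite{Han15,HezRiv16}, follow the same scheme. Dyatlov and Guillarmou \cite[Appendix~D]{DyaGui14} gave a short proof of the theorem without a rate. It uses a Hilbert--Schmidt bound in windows of width $O(\hbar)$, which they also derive from the microlocal structure of the propagator.

We need neither input. Locally $\Sigma$ is a graph over $2d-1$ of the canonical coordinates, so a function on $\Sigma$ can be quantised as a symbol that does not depend on the remaining coordinate. The resulting operator acts on slices of dimension $d-1$, and Plancherel's theorem on the slices produces the factor $\hbar^{1-d}$ with no remainder. The dynamics enters only through the fact that a commutator with $\cH$ has zero expectation in an eigenstate. The proof of Theorem~\ref{thm:rate} thus involves no quantum time evolution, and it applies the symbol calculus only to fixed symbols and only at leading order. As in \cite{Sch06}, we quote the eigenvalue count \eqref{eq:weyl}. It is used in the last step alone, to replace $\hbar^{1-d}$ by $N$.

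Several ingredients are borrowed. Averaging the observable in time goes back to the first proofs of quantum ergodicity, and the use of a Hilbert--Schmidt bound follows \cite{DyaGui14}. The energy estimate on slices in Lemma~\ref{lem:slice} is that of Koch, Tataru and Zworski \cite[Section~3]{KTZ07}, who used it to bound $L^\infty$ norms and to show $N=O(\hbar^{1-d})$. Commutators replace Egorov's theorem in other settings in \cite{Ana17,CHT18}. Our contribution is the quantisation in Proposition~\ref{prop:Q}, which makes these ideas yield the rate directly.

The same proposition controls off-diagonal matrix elements. The flow is \emph{weak mixing with rate} $\gamma$ if \eqref{eq:rate} holds with $C[a](t)\ue^{\ui\varepsilon t}$ in place of $C[a](t)$, for all $\varepsilon\in\R$.

\begin{thm}[Schubert]\label{thm:off}
Under the assumptions of Theorem~\ref{thm:rate}, the estimate
\[
\frac1N\sum_{E_n\in I(E,\hbar)}\ \sum_{\substack{m\,:\,E_m\ne E_n\\ \abs{E_n-E_m-\hbar\varepsilon}\le\hbar/\abs{\ln\hbar}}}\abs{\la\psi_n,A\psi_m\ra}^2\le C\abs{\ln\hbar}^{-\gamma}
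\]
holds for $\varepsilon=0$. If the flow is weak mixing with rate $\gamma$, it holds for every $\varepsilon\in\R$.
\end{thm}

Section~\ref{sec:prel} constructs the quantisation, and Section~\ref{sec:proofs} deduces the two theorems.

\section{Preliminaries}\label{sec:prel}

Let $\cE$ be the span of the $\psi_n$ with $E_n\in I(E,\hbar)$, and let $\Pi$ be the orthogonal projection onto $\cE$. Throughout, $0<\hbar\le\hbar_0$, where $\hbar_0$ is so small that $\varphi=1$ on $I(E,\hbar_0)$. For operators, $O(\hbar)$ refers to the operator norm on $L^2$.

We use the following basic rules of the calculus \cite{DimSjo99,Zwo12}. An operator in $\Psi^0$ is uniformly bounded, and it is $O(\hbar)$ if its principal symbol vanishes. The principal symbols of $AB$ and $\frac{\ui}{\hbar}[A,B]$ are $\sigma(A)\sigma(B)$ and $\{\sigma(A),\sigma(B)\}$. Both operators lie in $\Psi^0$ if one factor has a compactly supported symbol, modulo $\hbar^\infty$.

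The first lemma is standard. It says that only the values of a symbol on $\Sigma$ matter.

\begin{lem}\label{lem:shell}
If $A\in\Psi^0(M)$ and $\sigma(A)=0$ on $\Sigma$, then $A\Pi=O(\hbar)$.
\end{lem}

\begin{proof}
Since $E$ is a regular value, $\sigma(A)\,\varphi\circ H_0=q\,(H_0-E)$ for some $q\in C_c^\infty(T^*M)$. Hence $A\varphi(\cH)=\Op[q](\cH-E)+O(\hbar)$ by \eqref{eq:fc}. Multiply on the right by $\Pi$, and use $\varphi(\cH)\Pi=\Pi$ and $\norm{(\cH-E)\Pi}\le\alpha\hbar$.
\end{proof}

The second lemma takes place in $\R^d$. We write $\xi=(\xi_1,\xi')$ and regard functions of $(x,\xi')\in\R^{2d-1}$ as symbols independent of $\xi_1$.

\begin{lem}\label{lem:slice}
Let $\lambda(x,\xi')\in C_c^\infty(\R^{2d-1})$ be real and put $L:=\Op[\xi_1-\lambda]$. Let $K:\cE\to\cS(\R^d)$ be a linear map with $\norm{K}\le C_0$ and $\norm{LK}\le C_0\hbar$. Then for all $\beta(x,\xi')\in C_c^\infty(\R^{2d-1})$
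\[
\norm{\Op[\beta]K}_{\HS}^2\le\frac{2C_0^2}{(2\pi\hbar)^{d-1}}\int\abs{\beta}^2\,\ud x\,\ud\xi' .
\]
The same holds when any other of the $2d$ coordinates plays the role of $\xi_1$.
\end{lem}

\begin{proof}
For $v\in\cS(\R^d)$ let $v_s:=v(s,\cdot)\in L^2(\R^{d-1})$ be its restriction to the slice $x_1=s$. (For $d=1$ read $L^2(\R^0)=\mathbb{C}$.) Since $\lambda$ and $\beta$ do not depend on $\xi_1$, their quantisations act slice by slice:
\[
(\Op[\lambda]v)_s=\Lambda_sv_s,\qquad(\Op[\beta]v)_s=B_sv_s .
\]
Here $\Lambda_s$ and $B_s$ are the Weyl quantisations on $\R^{d-1}$ of $\lambda(s,\cdot)$ and $\beta(s,\cdot)$.

We have $\hbar\,\pa_sv_s=\ui\Lambda_sv_s+\ui(Lv)_s$, and $\Lambda_s$ is symmetric because $\lambda$ is real. Therefore
\[
\hbar\,\frac{\ud}{\ud s}\norm{v_s}^2=2\operatorname{Re}\la v_s,\ui(Lv)_s\ra .
\]
Integrating from $-\infty$ and using Cauchy--Schwarz gives $\norm{v_s}^2\le2\hbar^{-1}\norm{v}\,\norm{Lv}$. So the map $K_s:u\mapsto(Ku)_s$ satisfies $\norm{K_s}^2\le2C_0^2$ for every $s$, and
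\[
\norm{\Op[\beta]K}_{\HS}^2=\int\norm{B_sK_s}_{\HS}^2\,\ud s\le2C_0^2\int\norm{B_s}_{\HS}^2\,\ud s .
\]
Plancherel's theorem, applied to the kernel of $B_s$, gives $\norm{B_s}_{\HS}^2=(2\pi\hbar)^{1-d}\norm{\beta(s,\cdot)}_{L^2}^2$. This proves the estimate.

The other cases reduce to this one by permuting the variables and conjugating with the unitary semiclassical Fourier transform, which turns $\Op[c(x,\xi)]$ into $\Op[c(-\xi,x)]$.
\end{proof}

We can now quantise functions on the energy shell. Let $\abs{b}_k$ denote a fixed norm on $C^k(\Sigma)$.

\begin{prop}\label{prop:Q}
There are a linear map $Q:C^\infty(\Sigma)\to\Psi^0(M)$ and constants $C$, $k$ with the following properties, for all $A\in\Psi^0(M)$ and $b\in C^\infty(\Sigma)$.
\begin{enumerate}
\item[\rm(i)] If $a=\sigma(A)|_\Sigma$, then $(A-Q[a])\Pi=O(\hbar)$, with a constant depending on $A$.
\item[\rm(ii)] $\norm{Q[b]\Pi}_{\HS}^2\le C\hbar^{1-d}\norm{b}_{L^2(\mu)}^2$.
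\item[\rm(iii)] The operator $R[b]:=Q[Xb]-\frac{\ui}{\hbar}[\cH,Q[b]]$ satisfies $\norm{R[b]\Pi}\le C\hbar\abs{b}_k$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $\ud H_0\ne0$ on $\Sigma$, we can cover $\Sigma$ by finitely many open sets $U_j\subset T^*M$, each lying over a chart, in which $\Sigma$ is a graph over $2d-1$ of the canonical coordinates. Choose $\chi_j\in C_c^\infty(U_j)$ with $\sum_j\chi_j=1$ on $\Sigma$.

Fix $j$. For ease of notation suppose that the remaining coordinate is $\xi_1$. Having taken $U_j$ small enough, we may write
\[
\Sigma\cap U_j=\{\xi_1=\lambda(x,\xi'),\ (x,\xi')\in U'\}
\]
with $U'$ open and $\lambda\in C_c^\infty(\R^{2d-1})$ real. Take $\zeta\in C_c^\infty(U')$ equal to $1$ on the projection of $\Sigma\cap\supp\chi_j$. Take a cutoff $0\le\theta(x)\le1$, compactly supported in the chart and equal to $1$ on the projection of $\supp\chi_j$ to $M$. Define
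\[
b_j(x,\xi'):=\zeta(x,\xi')\,b\big(x,\lambda(x,\xi'),\xi'\big),\qquad
Q_j[b]:=\theta\Op[b_j]\Op[\chi_j]\,\theta,
\]
and put $Q:=\sum_jQ_j$. Then $Q[b]$ maps $L^2(M)$ into $C_c^\infty(M)$, and its symbol is compactly supported modulo $\hbar^\infty$. Its principal symbol $\sum_jb_j\chi_j$ equals $b$ on $\Sigma$. So (i) follows from Lemma~\ref{lem:shell}.

For (ii), let $K$ be the restriction of $\Op[\chi_j]\theta$ to $\cE$. It is uniformly bounded. The symbol $c:=(\xi_1-\lambda)\chi_j$ vanishes on $\Sigma$, and
\[
L\Op[\chi_j]\theta=\theta\Op[c]\theta+O(\hbar).
\]
Hence $LK=O(\hbar)$ by Lemma~\ref{lem:shell}. Lemma~\ref{lem:slice} now gives
\[
\norm{Q_j[b]\Pi}_{\HS}^2\le\norm{\Op[b_j]K}_{\HS}^2\le C\hbar^{1-d}\int\abs{b_j}^2\,\ud x\,\ud\xi'\le C'\hbar^{1-d}\norm{b}_{L^2(\mu)}^2 ,
\]
since $\mu$ has a smooth positive density in the coordinates $(x,\xi')$. Summing over $j$ proves (ii).

For (iii), note that the Hamiltonian vector field is tangent to $\Sigma$. So the principal symbol of $R[b]\in\Psi^0(M)$ equals $Xb-Xb=0$ on $\Sigma$, and Lemma~\ref{lem:shell} gives $R[b]\Pi=O(\hbar)$ for each fixed $b$. Consider the linear functionals
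\[
b\mapsto\hbar^{-1}\la w,R[b]u\ra
\]
on the Fr\'echet space $C^\infty(\Sigma)$, indexed by $\hbar\in(0,\hbar_0]$ and by unit vectors $u\in\cE$ and $w$ in the domain of $\cH$. Each is continuous by (ii), and we have just seen that the family is bounded at every $b$. By the Banach--Steinhaus theorem it is bounded by a single seminorm $C\abs{b}_k$, which is (iii).
\end{proof}

\section{Proofs of Theorems \ref{thm:rate} and \ref{thm:off}}\label{sec:proofs}

By splitting $A$ into real and imaginary parts and subtracting a constant, we may assume that $A$ is selfadjoint and that $a:=\sigma(A)|_\Sigma$ has mean zero. Fix an even function $g\ge0$ in $C_c^\infty(-1,1)$ with $\int g=1$.

Let $k$ be as in Proposition~\ref{prop:Q}. Composition with $\Phi^s$, $\abs{s}\le1$, is uniformly bounded on $C^k(\Sigma)$, say by $\ue^{\Gamma}$ with $\Gamma\ge1$. Iterating gives $\abs{a\circ\Phi^t}_k\le\ue^{\Gamma(1+\abs{t})}\abs{a}_k$. We choose
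\begin{equation}\label{eq:T}
T:=\frac{\abs{\ln\hbar}}{2\Gamma},\qquad\text{so that}\qquad\abs{a\circ\Phi^t}_k\le C\hbar^{-1/2}\quad\text{for }\abs{t}\le T .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Put
\[
a_T:=\int g(s)\,a\circ\Phi^{Ts}\,\ud s,\qquad b_T:=-\int g(s)\int_0^{Ts}a\circ\Phi^t\,\ud t\,\ud s .
\]
Then $a=a_T+Xb_T$, and $\abs{b_T}_k\le CT\hbar^{-1/2}$ by \eqref{eq:T}. The invariance of $\mu$ and \eqref{eq:rate} give
\begin{equation}\label{eq:avg}
\norm{a_T}_{L^2(\mu)}^2=\frac1T\int(g*g)\Big(\frac tT\Big)\,C[a](t)\,\ud t\le CT^{-\gamma}.
\end{equation}
By parts (i) and (iii) of Proposition~\ref{prop:Q},
\[
A\Pi=Q[a_T]\Pi+\frac{\ui}{\hbar}\big[\cH,Q[b_T]\big]\Pi+O(T\hbar^{1/2}).
\]
The commutator has zero expectation in each $\psi_n$. Therefore part (ii) and \eqref{eq:avg} give
\begin{equation}\label{eq:main}
\sum_{E_n\in I(E,\hbar)}\abs{\la\psi_n,A\psi_n\ra}^2\le2\norm{Q[a_T]\Pi}_{\HS}^2+CNT^2\hbar\le C\big(\hbar^{1-d}T^{-\gamma}+NT^2\hbar\big).
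\end{equation}
Since $T^2\hbar=O(T^{-\gamma})$, the theorem follows on dividing by $N$, once we know that $\hbar^{1-d}\le CN$.

For $d=1$ this is trivial, because the statement concerns non-empty windows. Let $d\ge2$. Estimate \eqref{eq:avg} holds for every $T>0$ and every smooth real $a$ of mean zero. Time averaging is a contraction on $L^2(\mu)$, so by density $a_T\to\overline a$ as $T\to\infty$ for all $a\in L^2(\mu)$. Thus the flow is ergodic, and almost every orbit is dense in $\Sigma$. As $\dim\Sigma>1$, a dense orbit is not periodic. Hence \eqref{eq:weyl} applies and gives $\hbar^{1-d}\le CN$.
\end{proof}

For the off-diagonal elements we integrate (iii) in time and insert a phase in the average.

\begin{proof}[Proof of Theorem \ref{thm:off}]
Let $U(t):=\ue^{-\ui t\cH/\hbar}$, which commutes with $\Pi$. The derivative of $U(t)Q[a\circ\Phi^t]U(-t)\Pi$ is $U(t)R[a\circ\Phi^t]\Pi U(-t)$. So (i), (iii) and \eqref{eq:T} give
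\[
Q[a\circ\Phi^t]\Pi=U(-t)AU(t)\Pi+O(T\hbar^{1/2}),\qquad\abs{t}\le T .
\]
Put $a_{T,\varepsilon}:=\int g(s)\,\ue^{\ui\varepsilon Ts}\,a\circ\Phi^{Ts}\,\ud s$. Averaging the last identity, we find an operator $S=O(T\hbar^{1/2})$ such that, for $E_n\in I(E,\hbar)$ and all $m$,
\[
\la\psi_m,(Q[a_{T,\varepsilon}]+S)\psi_n\ra=\la\psi_m,A\psi_n\ra\int g(s)\cos\Big(sT\,\frac{E_n-E_m-\hbar\varepsilon}{\hbar}\Big)\,\ud s .
\]
Since $T\le\abs{\ln\hbar}$, the integral is at least $\cos1>1/2$ for all pairs $(n,m)$ in the theorem. By Bessel's inequality and (ii), the double sum is therefore at most
\[
8\norm{Q[a_{T,\varepsilon}]\Pi}_{\HS}^2+8N\norm{S}^2\le C\big(\hbar^{1-d}\norm{a_{T,\varepsilon}}_{L^2(\mu)}^2+NT^2\hbar\big).
\]
Now $\norm{a_{T,\varepsilon}}_{L^2(\mu)}^2$ is the integral in \eqref{eq:avg} with the additional factor $\ue^{\ui\varepsilon t}$. It is $O(T^{-\gamma})$ by the rate of ergodicity if $\varepsilon=0$, and by the rate of weak mixing in general. We have arrived at the right-hand side of \eqref{eq:main}, and we conclude as before.
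\end{proof}

\end{document}
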